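\documentclass[11pt]{amsart}
\usepackage{amssymb}
\DeclareMathOperator{\fin}{fin}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ball}{ball}
\DeclareMathOperator{\Diff}{Diff}
\newcommand{\cstar}{$\mathrm{C}^*$}
\newcommand{\MA}{MA$_{\aleph_1}$}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\car}{\rightsquigarrow}
\newcommand{\sd}{\mathbin{\triangle}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title[Remainders and coronas: the nonseparable case]{Homeomorphisms of \v Cech--Stone Remainders and Isomorphisms of Coronas: the Nonseparable Case}
\author{Claude}
\date{Autonomous unpublished manuscript}

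\begin{document}

\begin{abstract}
We remove the countability assumptions from the rigidity theory of \v Cech--Stone remainders and coronas. Under OCA and \MA, every isomorphism between coronas of $\sigma$-unital \cstar-algebras is Borel on the corona of each separable nondegenerate subalgebra, and every homeomorphism between remainders of locally compact, $\sigma$-compact spaces is trivial over each Polish quotient. Such a homeomorphism is trivial outright if one of the spaces has countable $\pi$-weight. At weight $\aleph_1$, nontrivial homeomorphisms exist in ZFC.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $X$ and $Y$ are locally compact, $\sigma$-compact, noncompact Hausdorff spaces, of any weight and dimension, and $X^*=\beta X\setminus X$. A set is \emph{cocompact} if its complement has compact closure. A \emph{germ} from $X$ to $Y$ is a continuous map $e$ from a cocompact subset of $X$ into $Y$ such that $e(x)\to\infty$ as $x\to\infty$. It induces a map $e^*:X^*\to Y^*$, and maps of this form are \emph{trivial}. A trivial homeomorphism always comes from a homeomorphism between cocompact subspaces (Lemma~\ref{germs}). We prove the following; the axioms and the remaining notation are explained in \S\ref{sec:notation}.

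\begin{theorem}\label{main}
Assume OCA and \MA, and let $h:X^*\to Y^*$ be a homeomorphism.
\begin{enumerate}
\item If $q$ is a proper continuous map from $Y$ onto a locally compact Polish space, then $q^*\circ h$ is trivial.
\item If one of $X$ and $Y$ has countable $\pi$-weight, then $h$ is trivial.
\end{enumerate}
\end{theorem}

The maps $q^*$ separate the points of $Y^*$, so (1) describes $h$ completely: it is an inverse limit of trivial maps. The argument behind it does not use commutativity.

\begin{theorem}\label{main.corona}
Assume OCA and \MA. Let $A$ and $B$ be $\sigma$-unital, nonunital \cstar-algebras, and let $\Phi:\Q(A)\to\Q(B)$ be an isomorphism of their coronas. For every separable nondegenerate $A_0\subseteq A$ there is a separable nondegenerate $B_0\subseteq B$ such that $\Phi[\Q(A_0)]\subseteq\Q(B_0)$ and the set
\[
\{(m,m')\in\ball(\M(A_0))\times\ball(\M(B_0)) : \Phi(\pi m)=\pi m'\}
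\]
is Borel in the strict topology.
\end{theorem}

Both conclusions fail under the Continuum Hypothesis, since Parovi\v cenko's theorem \cite{Par} then makes $(\omega\times2^{\omega_1})^*$ homeomorphic to $\omega^*$.

Rigidity results of this kind begin with Shelah's model in which $\omega^*$ has only trivial autohomeomorphisms \cite{Sh}. That conclusion was derived from PFA in \cite{ShSt} and from OCA and \MA{} in \cite{Ve}. Under the latter axioms Farah treated countable locally compact spaces \cite{AQ}, and Farah and McKenney treated zero-dimensional Polish ones \cite{FM}. On the noncommutative side, Farah's theorem on the Calkin algebra \cite{Fa} led to the rigidity conjecture of Coskey and Farah \cite{CF}. Building on \cite{MV}, Vignati \cite{Vi} proved Theorem~\ref{main} for Polish $X$ and $Y$, and Theorem~\ref{main.corona} for separable $A$ and $B$. Extensions to homomorphisms, again for separable algebras, are in \cite{VY1,VY2}; see \cite{survey} for a survey. The closest earlier result I know for nonmetrizable $\sigma$-compact spaces is due to Dow and Hart \cite{DH}: under OCA, if $Y^*$ is a continuous image of $\omega^*$, then $Y$ is the sum of $\omega$ and a compact space.

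Separability enters the earlier proofs at a basic point. They color pairs according to the values of a lifting, and OCA applies only if those values lie in a separable metric space. The difficulty is real, because the literal extension of the theorem of \cite{FM} is false. For compact $K$ and $L$, write $K\equiv L$ if the second player wins every finite back-and-forth game between $C(K)$ and $C(L)$ whose moves are separable subalgebras (see \S\ref{sec:aleph1}).

\begin{theorem}\label{main.zfc}
Statements (1) and (2) are theorems of ZFC.
\begin{enumerate}
\item $(\omega\times2^{\omega_1})^*$ has a nontrivial autohomeomorphism.
\item If $K$ and $L$ are compact spaces of weight at most $\aleph_1$ and $K\equiv L$, then $(\omega\times K)^*$ and $(\omega\times L)^*$ are homeomorphic. This applies to a pair of nonhomeomorphic continua.
\item Assume OCA and \MA. If $K$ and $L$ are continua and $(\omega\times K)^*$ is homeomorphic to $(\omega\times L)^*$, then $K\equiv L$.
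\end{enumerate}
\end{theorem}

So no axiom can remove the Polish quotients from Theorem~\ref{main}(1). In Theorem~\ref{main}(2), countable $\pi$-weight cannot be relaxed to separability or to $\pi$-weight $\aleph_1$.

The proofs do not use the lifting theorems of \cite{MV,Vi}, so they also give a new route to Vignati's two theorems. They do use two results of De Bondt and Vignati on separable metric spaces \cite{DV}, which extend work of De Bondt, Farah and Vignati \cite{DFV}. These are stated in Section~\ref{sec:notation}, and Section~\ref{sec:coherent} derives consequences for arbitrary metric spaces. Section~\ref{sec:copies} is the core of the paper. There OCA is applied to a coloring that records only countably many norms, and the surjectivity of $\Phi$ is used to recover the rest. Sections~\ref{sec:coronas}, \ref{sec:remainders} and~\ref{sec:aleph1} prove Theorems~\ref{main.corona}, \ref{main} and~\ref{main.zfc}, respectively.

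\section{Notation}\label{sec:notation}

OCA is Todor\v cevi\'c's Open Coloring Axiom \cite{To}: an open graph on a separable metric space either has an uncountable clique or is covered by countably many independent sets. \MA{} is Martin's Axiom for $\aleph_1$ dense sets. It implies that the intersection of $\aleph_1$ comeager subsets of a Polish space is comeager. Both axioms follow from PFA.

An ideal on $\omega$ is \emph{ccc over fin} if it contains the finite sets and meets every uncountable almost disjoint family of infinite sets. Such an ideal is nonmeager \cite[Lemma~3.3.2]{AQ}, and every infinite set has an infinite subset in it. A statement about limits \emph{along} a set $a\subseteq\omega$ is regarded as true when $a$ is finite.

Let $(M,d)$ be a metric space and let $Z_k$ be nonempty countable sets. A map $F:\prod_kZ_k\to M^\omega$ is \emph{coordinate-fixing} if, for all $x$ and $x'$, we have $d(F(x)_k,F(x')_k)\to0$ along $\{k:x_k=x'_k\}$. It has \emph{product form} if there are maps $\varphi_k:Z_k\to M$ with $d(F(x)_k,\varphi_k(x_k))\to0$ for all $x$. For partial functions $z,z'$ from $\omega$ to $M$, let $\Diff_\eps(z,z')$ be the set of $n$ in both domains such that $d(z_n,z'_n)>\eps$. For distinct $\xi,\eta\in2^\omega$, let $\Delta(\xi,\eta)$ be the first place where they differ.

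\begin{theorem}[{\cite[Theorem~2.3 and Lemma~A.2]{DV}}]\label{quoted}
Assume OCA and \MA, and let $M$ be a bounded, separable metric space.
\begin{enumerate}
\item Every coordinate-fixing map into $M^\omega$ has product form.
\item Let $\mathcal F$ be a set of partial functions from $\omega$ to $M$, and let $\eps>0$. Then either
\begin{enumerate}
\item $\mathcal F=\bigcup_n\mathcal F_n$, where $|\Diff_\eps(z,z')|\le n$ for all $z,z'\in\mathcal F_n$; or
\item there are an uncountable almost disjoint family $\mathcal A$, an uncountable $Z\subseteq2^\omega$, and $z^\xi\in\mathcal F$ for $\xi\in Z$, such that $\Diff_\eps(z^\xi,z^\eta)$ meets $c\setminus\Delta(\xi,\eta)$ for all $c\in\mathcal A$ and all distinct $\xi,\eta\in Z$.
\end{enumerate}
\end{enumerate}
\end{theorem}

Isomorphisms and subalgebras are meant in the \cstar-sense. We write $\M(A)$ for the multiplier algebra, $\Q(A)=\M(A)/A$ for the corona, $\pi$ for the quotient map, and $\ball$ for the closed unit ball. A subalgebra $A_0\subseteq A$ is \emph{nondegenerate} if it contains an approximate unit of $A$. Then $\M(A_0)\subseteq\M(A)$ and $\Q(A_0)\subseteq\Q(A)$. If $A_0$ is separable, closed balls of $\M(A_0)$ are Polish in the strict topology, and $m\mapsto\|\pi m\|$ is Borel on them.

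Fix $A$, $B$ and $\Phi$ as in Theorem~\ref{main.corona}. A strictly positive element gives a nondegenerate $*$-homomorphism $C_0([0,\infty))\to A$. Let $f_n$ be the image of the function $\max(0,1-|t-n|)$, and put $f_I=\sum_{n\in I}f_n$. The elements $f_{\le n}$ form an approximate unit. We have $f_If_J=0$ if $I$ and $J$ are at distance at least $2$, and $f_{I^+}f_I=f_I$, where $I^+=\{n:\dist(n,I)\le1\}$. Choose $g_n\in B$ in the same way.

\begin{lemma}\label{distance}
If a subalgebra $B_0\subseteq B$ contains all $g_n$, and $m\in\M(B)$, then
$\dist(m,\M(B_0))\le\sup_t\dist(mg_{\le t},B_0)$.
\end{lemma}
\begin{proof}
Call the supremum $r$, and let $\delta>0$. A quasicentral approximate unit in the convex hull of the $g_{\le t}$ (see \cite{Ar}) gives positive $d_j\in B_0$ and integers $t_j$ such that $\sum d_j^2=1$ strictly, $g_{\le t_j}d_j=d_j$, and $\sum\|md_j-d_jm\|<\delta$. Then $\|m-\sum d_jmd_j\|<\delta$. Choose $b_j\in B_0$ within $r+\delta$ of $mg_{\le t_j}$. The multiplier $\sum d_jb_jd_j\in\M(B_0)$ is within $r+\delta$ of $\sum d_jmd_j$.
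\end{proof}

A \emph{thread} in $A$ is a bounded sequence $z=(z_j)$ in $A$, indexed by an infinite subset of $\omega$, which converges strictly to $0$. It is \emph{sparse} on $L$ if there are finite intervals $I_j$ ($j\in L$), at mutual distance at least $3$, with $\sum_{j\in L}\|z_j-f_{I_j}z_jf_{I_j}\|<\infty$. Every infinite set of indices has an infinite subset $L$ on which $z$ is sparse. For $y\subseteq L$ the sum $z_y=\sum_{j\in y}z_j$ then converges strictly, and $\|z_yf_{I_j^+}-z_j\|\to0$ along $y$. Hence, for infinite $y\subseteq L$ and $m\in\M(A)$,
\begin{equation}\label{sparse}
\|\pi z_y\|=\limsup_{j\in y}\|z_j\|,\qquad\text{and}\qquad mz_y\in A\implies\lim_{j\in y}\|mz_j\|=0.
\end{equation}
Threads in $B$ are treated in the same way.

Let $z$ and $w$ be threads in $A$ and $B$ with the same indices. We say that $\Phi$ \emph{carries} $z$ to $w$, and write $z\car w$, if every infinite set of indices has an infinite subset $L$ on which both threads are sparse and such that
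\[
\Phi(\pi z_y)=\pi w_y\quad\text{for all }y\subseteq L.
\]
This relation passes to subsequences, and it holds as soon as every subsequence has a further subsequence on which it holds. It is unaffected by adding norm-null sequences to $z$ or $w$. We call $z$ \emph{carried} if $z\car w$ for some $w$.

\begin{lemma}\label{threads}
Suppose $z\car w$ and $z'\car w'$, with the same indices.
\begin{enumerate}
\item $z+sz'\car w+sw'$ for scalars $s$, and $z^*\car w^*$, and $zz'\car ww'$.
\item If $m\in\M(A)$ and $\Phi(\pi m)=\pi\tilde m$, then $(mz_j)\car(\tilde mw_j)$.
\item $\|z_j\|-\|w_j\|\to0$. In particular, $z$ determines $w$ up to a norm-null sequence, and if $z$ consists of contractions then $w$ may be chosen to consist of contractions.
\end{enumerate}
\end{lemma}
\begin{proof}
Pass to subsequences on which all the threads involved are sparse. For products, arrange also that $\sum_{i\ne j}(\|z_iz'_j\|+\|w_iw'_j\|)<\infty$. Then (1) and (2) hold because $\Phi$ is a $*$-homomorphism, and (3) follows from \eqref{sparse} because $\Phi$ is isometric.
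\end{proof}

\section{Coherent families in nonseparable spaces}\label{sec:coherent}

\begin{theorem}\label{metric}
Assume OCA and \MA, and let $M$ be any bounded metric space.
\begin{enumerate}
\item Every coordinate-fixing map into $M^\omega$ has product form.
\item Let $\cJ$ be ccc over fin, and let $z^a\in M^a$ ($a\in\cJ$) satisfy $d(z^a_n,z^b_n)\to0$ along $a\cap b$. Then there is $z\in M^\omega$ such that $d(z_n,z^a_n)\to0$ along $a$, for every $a\in\cJ$.
\end{enumerate}
\end{theorem}

Both parts reduce to the separable case by the following ZFC lemma.

\begin{lemma}\label{stabilize}
Let $\mathcal S$ be a set of sequences in a metric space $M$. Suppose that whenever $z^\alpha$ ($\alpha<\omega_1$) are infinite subsequences of members of $\mathcal S$, there is a countable $C\subseteq M$ with $\inf_jd(z^\alpha_j,C)=0$ for all $\alpha$. Then there is a countable $D\subseteq M$ such that $d(z_j,D)\to0$ for all $z\in\mathcal S$.
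\end{lemma}
\begin{proof}
Otherwise we can choose increasing, nonempty countable sets $D_\alpha$, subsequences $z^\alpha$ of members of $\mathcal S$, and $\eps_\alpha>0$, for $\alpha<\omega_1$, such that $z^\alpha_j\in D_{\alpha+1}$ and $d(z^\alpha_j,D_\alpha)>\eps_\alpha$ for all $j$. Take $C$ as in the hypothesis. A nonincreasing $\omega_1$-sequence of reals is eventually constant, so for some $\alpha$ we have $d(c,D_\alpha)=d(c,D_{\alpha+1})$ for all $c\in C$. But if $d(c,z^\alpha_j)<\eps_\alpha/2$, then $d(c,D_{\alpha+1})<\eps_\alpha/2<d(c,D_\alpha)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{metric}]
(1) Let $F$ be coordinate-fixing. Given $x^\alpha\in\prod Z_k$ and infinite $b_\alpha\subseteq\omega$ for $\alpha<\omega_1$, \MA{} provides an $x$ which, for each $\alpha$, agrees with $x^\alpha$ at infinitely many points of $b_\alpha$. The set $C=\{F(x)_k:k\in\omega\}$ verifies the hypothesis of Lemma~\ref{stabilize} for the range of $F$. We may therefore replace each $F(x)$ by an asymptotically equal sequence in one countable set $D$, and apply Theorem~\ref{quoted}(1).

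(2) Given $\aleph_1$ infinite sets, comeager many $a\subseteq\omega$ have infinite intersection with all of them. Some such $a$ is in $\cJ$, and the range of $z^a$ serves as $C$ in Lemma~\ref{stabilize}. So we may again assume that $M$ is separable. From here the argument is that of \cite{DFV,DV}.

Fix $\eps>0$ and apply Theorem~\ref{quoted}(2) to $\{z^a:a\in\cJ\}$. Suppose (b) holds, and take $c\in\mathcal A\cap\cJ$. For some $l$, uncountably many $\xi\in Z$ satisfy $\Diff_{\eps/2}(z^\xi,z^c)\subseteq l$. Two of these have $\Delta(\xi,\eta)\ge l$, which contradicts (b).

So $|\Diff_\eps(z^a,z^b)|$ is bounded for $a,b$ in some nonmeager $\mathcal X\subseteq\cJ$. Give $\mathcal X$ the second countable topology obtained by viewing $z^a$ as a point of $(M\sqcup\{*\})^\omega$. The word ``meager'' still refers to $\cP(\omega)$. After deleting the meager open subsets of $\mathcal X$, we may assume that all its nonempty open subsets are nonmeager. Choose $a,b\in\mathcal X$ for which $E=\Diff_\eps(z^a,z^b)$ has maximal size. They have neighborhoods $U,V\subseteq\mathcal X$ such that $\Diff_\eps(z^{a'},z^{b'})$ includes $E$, hence equals $E$, for all $a'\in U$ and $b'\in V$.

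As $V$ is nonmeager, $\bigcup V$ is cofinite. Choose $z\in M^\omega$ such that for each $n\in\bigcup V$ we have $z_n=z^{b'}_n$ for some $b'\in V$. Then $\Diff_\eps(z,z^{a'})$ is finite for all $a'\in U$. It follows that $\Diff_{2\eps}(z,z^c)$ is finite for every $c\in\cJ$. Indeed, otherwise some $a'\in U$ would have infinite intersection with this set, contrary to coherence.

We have shown that for each $i$ there is $z(i)\in M^\omega$ with $\Diff_{2^{-i}}(z(i),z^c)$ finite for all $c\in\cJ$. Every infinite set has an infinite subset in $\cJ$, so there are $n_0<n_1<\cdots$ such that $d(z(i)_n,z(i+1)_n)\le2^{1-i}$ for $n\ge n_i$. Put $z_n=z(i)_n$ for $n_i\le n<n_{i+1}$. Then $d(z_n,z(i)_n)\le2^{2-i}$ for all $n\ge n_i$, and $z$ is as required.
\end{proof}

\section{Copies of $\cP(\omega)/\fin$ in $\Q(B)$}\label{sec:copies}

Fix finite intervals $I_n$ at mutual distance at least $3$, and let $p_n=f_{I_n}$. The goal of this section is the following.

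\begin{theorem}\label{blocks}
Assume OCA and \MA. Then the thread $(p_n^2)$ is carried.
\end{theorem}

Put $p'_n=f_{I_n^+}$, so that $p'_np_n=p_n$ and $p'_np_l=0$ for $l\ne n$. For $x\subseteq\omega$ let $p_x=\sum_{n\in x}p_n$ and $p'_x=\sum_{n\in x}p'_n$. Let $\Lambda(x)=\Phi(\pi p_x)$, and fix a contraction $\lambda(x)\in\M(B)$ lifting it. The map $\Lambda$ is finitely additive and vanishes on finite sets. If $x\subseteq x'$ then $p_x=p'_xp_{x'}$, so
\begin{equation}\label{monotone}
\lambda(x)-m\lambda(x')\in B\quad\text{for some contraction }m\in\M(B).
\end{equation}

Call $a\subseteq\omega$ \emph{$\eps$-tame} if there is a map $\varphi:[a]^{<\omega}\to\ball(B)$ such that, for every $x\subseteq a$, some contraction $m$ lifting $\Lambda(x)$ satisfies
\begin{equation}\label{tame}
\limsup_n\|(m-\varphi(x\cap n))g_{\le t}\|\le\eps\quad\text{for all }t.
\end{equation}
This property is invariant under finite changes of $a$. We show that tame sets are plentiful, and then that the theorem holds on them. The coloring in the first lemma is adapted from \cite{Ve}.

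\begin{lemma}\label{columns}
Assume OCA, and let $a_k$ ($k\in\omega$) be disjoint subsets of $\omega$. There are an infinite $c\subseteq\omega$ and contractions $v_k\in\M(B)$ ($k\in c$), converging strictly to $0$, such that $\pi v_k=\Phi(\pi p'_{a_k})$ and, for every $x\subseteq\bigcup_{k\in c}a_k$,
\[
\|\lambda(x)v_k\|\to0\quad\text{along }\{k\in c:x\cap a_k=\emptyset\}.
\]
\end{lemma}
\begin{proof}
Let $u_k$ be a contraction lifting $\Phi(\pi p'_{a_k})$. Multiplying on the left by $1-g_{\le k}$, we arrange that $\|bu_k\|\to0$ for all $b\in B$. For $y\subseteq\omega$ put $a_y=\bigcup_{k\in y}a_k$ and
\[
r_y(k,n)=\|\lambda(a_y)u_k(1-g_{\le n})\|.
\]
This is nonincreasing in $n$. It tends to $0$ if $k\notin y$, since then $\lambda(a_y)u_k\in B$. For each $c\subseteq\omega$ choose $\nu_c\in\omega^\omega$ such that $r_{\omega\setminus c}(k,\nu_c(k))\le2^{-k}$ for $k\in c$. If $z\cap c=y$, then by \eqref{monotone} we can write $\lambda(a_z)=\lambda(a_y)+m\lambda(a_{\omega\setminus c})+b$ with $\|m\|\le1$ and $b\in B$. Therefore
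\begin{equation}\label{local}
z\cap c=y\implies\sup_{n\ge\nu_c(k)}|r_z(k,n)-r_y(k,n)|\to0\quad\text{along }k\in c.
\end{equation}

Identify $\omega$ with the binary tree, and let $T_\xi\subseteq\omega$ be the branch given by $\xi\in2^\omega$. Let $\mathcal X$ consist of the triples $(\xi,c,y)$ with $y\subseteq c\subseteq T_\xi$. It is separable and metrizable when such a triple is identified with
\[
(\xi,c,y,\nu_c,r_y)\in2^\omega\times\cP(\omega)^2\times\omega^\omega\times[0,1]^{\omega\times\omega}.
\]
For $\eps>0$, join $(\xi,c,y)$ and $(\xi',c',y')$ in the graph $\Gamma_\eps$ if
\begin{itemize}
\item $\xi\ne\xi'$ and $y\cap c'=y'\cap c$, and
\item $|r_y(k,n)-r_{y'}(k,n)|>\eps$ for some $k\in c\cap c'$ and $n\ge\nu_c(k),\nu_{c'}(k)$.
\end{itemize}
The graph is open, because $T_\xi\cap T_{\xi'}$ is finite and locally constant on pairs $\xi\ne\xi'$.

\begin{claim}
$\Gamma_\eps$ has no uncountable clique.
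\end{claim}
\begin{proof}
Given such a clique, let $z$ be the union of the third coordinates of its members. Then $z\cap c=y$ for every member $(\xi,c,y)$. For some $l$ and uncountably many members, the supremum in \eqref{local} is at most $\eps/2$ at all $k\in c\setminus l$. No $k\ge l$ witnesses an edge between two of these members. Each $r_y(k,\cdot)$ is a convergent sequence, and the space of convergent sequences is separable in the supremum norm. So for two of these members no $k<l$ witnesses an edge either.
\end{proof}

By OCA there are sets $H_i\subseteq\mathcal X$ ($i\in\omega$) such that, for each rational $\eps>0$, the $\Gamma_\eps$-independent ones cover $\mathcal X$. For each $k$ choose a finite $R_k\subseteq\mathcal X$ with this property: if $i\le k$ and $(\xi,c,y)\in H_i$, then there is $(\xi',c',y')\in R_k\cap H_i$ such that $c',y'$ agree with $c,y$ on $[0,k]$.

Fix a $\xi$ that occurs in no $R_k$. Choose $c=\{k_0<k_1<\cdots\}\subseteq T_\xi$ such that $T_\xi\cap T_{\xi'}\subseteq[0,k_{j+1})$ whenever $\xi'$ occurs in $R_{k_j}$. For $k\in c$ choose $\nu(k)\ge k,\nu_c(k)$ so large that every $(\xi',c',y')\in R_k$ with $k\notin y'$ satisfies
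\[
\nu(k)\ge\nu_{c'}(k)\qquad\text{and}\qquad r_{y'}(k,\nu(k))\le2^{-k}.
\]
Put $v_k=u_k(1-g_{\le\nu(k)})$.

Let $y\subseteq c$, let $\eps>0$ be rational, and take a $\Gamma_\eps$-independent $H_i$ containing $(\xi,c,y)$. For $k\in c\setminus y$ with $k\ge i$, take $(\xi',c',y')\in R_k\cap H_i$ as above. Then $k\in c\cap c'\subseteq[0,k]$, so $y\cap c'=y'\cap c$. Independence gives $r_y(k,\nu(k))\le\eps+2^{-k}$. Thus $\|\lambda(a_y)v_k\|\to0$ along $c\setminus y$. Given $x$, apply this to $y=\{k:x\cap a_k\ne\emptyset\}$ and use \eqref{monotone}.
\end{proof}

\begin{lemma}\label{some.tame}
Assume OCA and \MA. If $\eps>0$ and the sets $a_k$ ($k\in\omega$) are disjoint, then some $a_k$ is $\eps$-tame.
\end{lemma}
\begin{proof}
Take $c$ and $v_k$ from Lemma~\ref{columns}; the indices $k,l$ now range over $c$. For $x\subseteq\bigcup_ka_k$ write $x_k=x\cap a_k$ and
\[
F(x)_k=v_k^*\lambda(x)v_k.
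\]
This is a contraction lifting $\Lambda(x_k)$, so it belongs to $B$ when $x_k$ is finite. Suppose $x_k=x'_k$ for all $k\in y$. Modulo $B$ we have $\lambda(x)-\lambda(x')=\lambda(x\setminus a_y)-\lambda(x'\setminus a_y)$, so $\|F(x)_k-F(x')_k\|\to0$ along $y$. By Theorem~\ref{metric}(1) there are maps $\varphi_k:[a_k]^{<\omega}\to\ball(B)$ such that
\begin{equation}\label{product}
\|F(x)_k-\varphi_k(x_k)\|\to0\quad\text{whenever all $x_k$ are finite.}
\end{equation}

Suppose that no $\varphi_k$ witnesses the $\eps$-tameness of $a_k$. Choose counterexamples $x_k\subseteq a_k$, and let $x$ be their union. There are $t_k$ such that
\[
\limsup_n\|(F(x)_k-\varphi_k(x_k\cap n))g_{\le t_k}\|>\eps.
\]
The elements $w_k=v_kg_{\le t_k}$ form a thread, and $\lim_k\|\lambda(a_l)w_k\|=0$ for each $l$. Choose an infinite $L\subseteq c$ on which $w$ is sparse and such that $\sum_{k\in L}\|\lambda(a_l)w_k\|<\infty$ for each $l$. Then $\Lambda(a_l)\pi(w_L)=0$ for each $l$.

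Since $\Phi$ is onto, there is $m\in\M(A)$ with $\Phi(\pi m)=\pi w_L$. We have $p_{a_l}m\in A$, so $p_{x_l\setminus n}m=p'_{x_l\setminus n}p_{a_l}m$ lies in $A$ and tends to $0$ in norm as $n\to\infty$. Choose $n_l$ such that
\begin{equation}\label{cut}
\|p_{x_l\setminus n_l}m\|\le2^{-l}\quad\text{and}\quad\|(F(x)_l-\varphi_l(x_l\cap n_l))g_{\le t_l}\|>\eps.
\end{equation}
Let $x'=\bigcup_l(x_l\cap n_l)$. By the first inequality $p_{x\setminus x'}m\in A$, and therefore $(\lambda(x)-\lambda(x'))w_L\in B$. By \eqref{sparse},
\[
\|(F(x)_k-F(x')_k)g_{\le t_k}\|\le\|(\lambda(x)-\lambda(x'))w_k\|\to0\quad\text{along }L.
\]
Together with \eqref{product} for $x'$, this contradicts the second inequality in \eqref{cut}.
\end{proof}

\begin{lemma}\label{average}
If an infinite set $a$ is $\eps$-tame for all $\eps>0$, then $(p_n^2)_{n\in a}$ is carried.
\end{lemma}
\begin{proof}
Let $\varphi_i$ witness that $a$ is $1/i$-tame, for $i\ge1$. Let $B_0$ be the separable subalgebra generated by the $g_n$ and the ranges of the $\varphi_i$.

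\begin{claim}
There is a Haar measurable map $G$ from the group $(\cP(a),\triangle)$ to the self-adjoint contractions of $\M(B_0)$, such that $\pi G(x)=\Lambda(x)$ for all $x\subseteq a$.
\end{claim}
\begin{proof}
Let $S_i$ be the Borel set of pairs $(x,m_0)\in\cP(a)\times\M(B_0)$ such that $\|m_0\|\le3$ and \eqref{tame} holds with $m_0,\varphi_i,3/i$ in place of $m,\varphi,\eps$. Fix $x$ and $i$, and take the lift $m$ given by $1/i$-tameness. By Lemma~\ref{distance}, some $m_0\in\M(B_0)$ is within $2/i$ of $m$, and then $(x,m_0)\in S_i$. As $i$ is arbitrary, this also shows that $\Lambda(x)\in\Q(B_0)$. Conversely, $(x,m_0)\in S_i$ implies $\|m-m_0\|\le4/i$. Thus a self-adjoint contraction $m'\in\M(B_0)$ lifts $\Lambda(x)$ if and only if
\[
\forall i\ \exists m_0\ \bigl((x,m_0)\in S_i\text{ and }\|\pi(m'-m_0)\|\le4/i\bigr).
\]
This relation is analytic and has nonempty sections, so the Jankov--von Neumann theorem \cite[18.1]{Ke} applies.
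\end{proof}

For $x,s\subseteq a$ put
\[
D(x,s)=G(s)-G(s\sd x),\qquad H(x)=\int D(x,s)^2\,ds.
\]
The integral is taken strictly: $H(x)b$ is the Bochner integral of $D(x,s)^2b$, for $b\in B_0$. We have $\pi D(x,s)=\Lambda(x\cap s)-\Lambda(x\setminus s)$, and the square of this is $\Lambda(x)^2$. If $m\in\M(B_0)$ lifts $\Lambda(x)^2$, then $s\mapsto D(x,s)^2-m$ is a bounded measurable $B_0$-valued function, and its integral lies in $B_0$. Hence
\[
\pi H(x)=\Lambda(x)^2=\Phi\Bigl(\pi\sum_{n\in x}p_n^2\Bigr).
\]

Translation is continuous on $L^1(\cP(a);B_0)$, so $\int\|D(y,s)b\|\,ds\to0$ as $\min y\to\infty$, for each $b\in B_0$. Thus $H(y)\to0$ strictly as $\min y\to\infty$. In particular the elements $w_n=H(\{n\})$ form a thread.

For $n\notin y$ let $E(n,y)=H(\{n\}\cup y)-w_n-H(y)$, which belongs to $B$. The identity $D(\{n\}\cup y,s)=D(\{n\},s)+D(y,s\sd\{n\})$ gives, for every $t$,
\[
\|E(n,y)\|\le4\int\|D(\{n\},s)(1-g_{\le t})\|\,ds+4\int\|D(y,s)g_{\le t}\|\,ds.
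\]
Since $D(\{n\},s)\in B_0$, the first term tends to $0$ as $t\to\infty$. So for fixed $n$ we have $\|E(n,y)\|\to0$ as $\min y\to\infty$.

Every infinite subset of $a$ therefore has an infinite subset $L$ on which $(p_n^2)$ and $w$ are sparse, and such that $\|E(n,y)\|\le2^{-n}$ for $n\in L$ and $y\subseteq L\setminus[0,n]$. For $y\subseteq L$,
\[
H(y)-H(y\setminus l)-\sum_{n\in y\cap l}w_n=\sum_{n\in y\cap l}E(n,y\setminus[0,n]).
\]
As $l\to\infty$ the left side converges strictly to $H(y)-w_y$, and the right side converges in norm in $B$. So $\pi w_y=\pi H(y)$, and $(p_n^2)_{n\in a}\car w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{blocks}]
Let $\cJ$ be the ideal of those $a$ which are finite or for which $(p_n^2)_{n\in a}$ is carried. Suppose an uncountable almost disjoint family avoids $\cJ$. By Lemma~\ref{average}, infinitely many of its members fail to be $\eps$-tame for the same $\eps$. Finite changes make countably many of them disjoint, contradicting Lemma~\ref{some.tame}. So $\cJ$ is ccc over fin.

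For infinite $a\in\cJ$ choose a thread of contractions $w^a$ with $(p_n^2)_{n\in a}\car w^a$, and for finite $a$ let $w^a=0$. By Lemma~\ref{threads}(3) this family satisfies the hypothesis of Theorem~\ref{metric}(2). Let $w$ be the resulting sequence. Every infinite set has an infinite subset in $\cJ$, so $w$ is a thread and $(p_n^2)\car w$.
\end{proof}

\section{Isomorphisms of coronas}\label{sec:coronas}

In this section and the next we assume OCA and \MA. Fix a separable nondegenerate $A_0\subseteq A$, and take the elements $f_n$ inside $A_0$. Put
\[
Z_j=\{z\in\ball(A_0):f_{\le j}z=zf_{\le j}=0\}.
\]

\begin{theorem}\label{lifting}
Every thread in $A$ is carried. Moreover, there are Borel maps $\gamma_j:Z_j\to\ball(B)$ with countable ranges such that $(z_i)\car(\gamma_{j_i}(z_i))$ whenever $j_i\to\infty$ and $z_i\in Z_{j_i}$.
\end{theorem}
\begin{proof}
Both assertions come from the following claim.

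\begin{claim}\label{selection}
Let $Y_j\subseteq\ball(A)$ be nonempty countable sets such that every $y\in\prod_jY_j$ is a carried thread. Then there are maps $\gamma_j:Y_j\to\ball(B)$ such that $(z_i)\car(\gamma_{j_i}(z_i))$ whenever $j_i\to\infty$ and $z_i\in Y_{j_i}$.
\end{claim}
\begin{proof}
Choose threads of contractions $F(y)$ with $y\car F(y)$. By Lemma~\ref{threads}, $F$ is coordinate-fixing, so by Theorem~\ref{metric}(1) it has product form, with maps $\gamma_j$. Every subsequence of $(z_i)$ has a further subsequence on which $j_i$ is strictly increasing, and that is a subsequence of some $y\in\prod_jY_j$.
\end{proof}

Let $z$ be a thread of contractions in $A$. After a norm-null perturbation, there are finite intervals $J_i$ with $\min J_i\to\infty$ and $f_{J_i}z_i=z_if_{J_i}=z_i$. Choose $0=n_0<n_1<\cdots$, with $n_{j+1}\ge n_j+3$, such that each $J_i$ is included in some $[n_j,n_{j+2})$. We may treat the three residues of $j$ modulo $3$ separately. So assume that $J_i\subseteq I_{j_i}$, where the $I_j$ are finite intervals at mutual distance at least $3$, and $j_i\to\infty$.

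Put $p_j=f_{I_j}$ and $Y_j=\{0\}\cup\{z_i:j_i=j\}$. If $y\in\prod_jY_j$, then $m=\sum_jy_j$ is a multiplier and $y_j=mp_j^2$. By Theorem~\ref{blocks} and Lemma~\ref{threads}(2), $y$ is carried. By the claim, so is $z$.

Now apply the claim to countable dense sets $Y_j\subseteq Z_j$. Compose each $\gamma_j$ with a Borel map $Z_j\to Y_j$ that moves points by at most $2^{-j}$.
\end{proof}

Put $f_{j,n}=f_{[j+3,n]}\in Z_j$ and $b_{j,n}=\gamma_j(f_{j,n})$.

\begin{lemma}\label{unit}
For every thread $w$ in $B$ there are $j_i\to\infty$ and $n_i$ such that $\|b_{j_i,n_i}w_i-w_i\|\to0$.
\end{lemma}
\begin{proof}
Theorem~\ref{lifting}, applied to $\Phi^{-1}$, gives a thread $z$ in $A$ with $z\car w$. Choose $j_i\to\infty$ slowly enough, and $n_i$ large enough, that $\|f_{j_i,n_i}z_i-z_i\|\to0$. Then apply Lemma~\ref{threads}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main.corona}]
Let $B_0\subseteq B$ be any separable subalgebra containing the $g_n$ and the ranges of the $\gamma_j$. Up to scaling and a norm-null perturbation, each thread in $A_0$ is of the form covered by the second assertion of Theorem~\ref{lifting}. So it is carried to a thread in $B_0$.

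Let $m\in\ball(\M(A_0))$, and let $\tilde m\in\M(B)$ lift $\Phi(\pi m)$. For an arbitrary sequence of integers $t_i$ consider the thread
\begin{equation}\label{tails}
w_i=(1-g_{\le i})g_{\le t_i},
\end{equation}
and take $j_i,n_i$ from Lemma~\ref{unit}. The thread $(mf_{j_i,n_i})$ lies in $A_0$ and is carried to $(\tilde mb_{j_i,n_i})$. Hence $\dist(\tilde mb_{j_i,n_i},B_0)\to0$, and so $\dist(\tilde mw_i,B_0)\to0$. Since the $t_i$ were arbitrary, Lemma~\ref{distance} gives $\dist(\tilde m(1-g_{\le i}),\M(B_0))\to0$. Thus $\pi\tilde m\in\Q(B_0)$.

It remains to show that, for $m'\in\ball(\M(B_0))$, the equality $\Phi(\pi m)=\pi m'$ is equivalent to the Borel condition
\begin{equation}\label{borel}
\lim_j\sup_n\|b_{j,n}^*m'b_{j,n}-\gamma_j(f_{j,n}mf_{j,n})\|=0.
\end{equation}
Every lift of $\Phi(\pi m)$ satisfies \eqref{borel}, by Lemma~\ref{threads} applied to the threads $(f_{j,n_j}mf_{j,n_j})_j$. Conversely, suppose $m'$ satisfies \eqref{borel}, and put $u=m'-\tilde m$. Then $\sup_n\|b_{j,n}^*ub_{j,n}\|\to0$. By Lemma~\ref{unit}, $\|w_i^*uw_i\|\to0$ for all the threads \eqref{tails}. Therefore $\|(1-g_{\le i})u(1-g_{\le i})\|\to0$, and $u\in B$.
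\end{proof}

In particular, the corona detects separability.

\begin{corollary}
If $A$ is separable, then the closure of $(1-g_{\le n})B(1-g_{\le n})$ is separable for some $n$. If in addition $B$ is simple, then $B$ is separable.
\end{corollary}
\begin{proof}
Take $A_0=A$, and $B_0$ as above. Every thread $w$ in $B$ satisfies $z\car w$ for some $z$, so $\dist(w_n,B_0)\to0$. If none of the algebras in the statement were separable, Riesz's lemma would give a contraction $w_n$ in the $n$th one with $\dist(w_n,B_0)\ge1/5$. These form a thread, a contradiction. The last assertion follows from Brown's stable isomorphism theorem \cite{Br}.
\end{proof}

\section{Homeomorphisms of remainders}\label{sec:remainders}

Before proving Theorem~\ref{main} we record two elementary ZFC facts. A version of the first appears in \cite{FM}.

\begin{lemma}\label{germs}
Let $e$ and $e'$ be germs from $X$ to $Y$.
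\begin{enumerate}
\item If $e^*=(e')^*$, then $e$ and $e'$ agree on a cocompact set.
\item If $e^*$ is a homeomorphism, then $e$ restricts to a homeomorphism between closed cocompact subspaces.
\end{enumerate}
\end{lemma}
\begin{proof}
Our spaces are normal, so disjoint closed sets have disjoint closures in the \v Cech--Stone compactification. If (1) fails, there are $x_i\to\infty$ such that the closed sets $\{e(x_i):i\in\omega\}$ and $\{e'(x_i):i\in\omega\}$ are disjoint. Then $e^*$ and $(e')^*$ differ at every cluster point of $(x_i)$.

For (2), note that $e$ is injective on some closed cocompact set $C$. Otherwise there are disjoint sequences $x_i,x'_i\to\infty$ with $e(x_i)=e(x'_i)$, and $e^*$ is not injective. The restriction of $e$ to $C$ is proper, hence a closed embedding. Its range is cocompact, since otherwise a sequence tending to infinity outside $e[C]$ would show that $e^*$ is not onto.
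\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(1)]
Let $q$ map $Y$ onto $P$. Apply \S\ref{sec:coronas} with $A=C_0(Y)$, $A_0=C_0(P)$, $B=C_0(X)$, and $\Phi$ given by composition with $h$. The $f_n$ are obtained by composition with a proper map $\rho:P\to[0,\infty)$. Put $U_j=\{\rho>j+1\}$. For open $U\subseteq P$, let $\cK(U)$ be the set of contractions in $C_0(P)$ with compact support inside $U$. Thus $f_{j,n}\in\cK(U_j)\subseteq Z_j$.

There are positive $\delta_j$ decreasing to $0$ such that, for $z,z'\in Z_j$ and scalars $|s|\le1$,
\begin{align*}
\|\gamma_j(z)-s\gamma_j(z')\|&\le\|z-sz'\|+\delta_j,\\
\|\gamma_j(zz')-\gamma_j(z)\gamma_j(z')\|&\le\delta_j,\\
\|\gamma_j(z+z')-\gamma_j(z)-\gamma_j(z')\|&\le\delta_j\quad\text{if }z+z'\in Z_j,\\
\|\gamma_j(z)-\gamma_{j+1}(z)\|&\le\delta_j\quad\text{if }z\in Z_{j+1}.
\end{align*}
Indeed, a sequence of counterexamples with a fixed error and $j\to\infty$ would contradict Theorem~\ref{lifting} and Lemma~\ref{threads}. Fix $j_0$ with $\delta_{j_0}\le1/100$. The next claim is a stability statement of the kind proved by \v Semrl \cite{Se}; compare \cite{MV,Vi}.

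\begin{claim}\label{points}
For $j\ge j_0$, let $X_j$ be the open set of $x\in X$ such that $|\gamma_j(z)(x)|>1/2$ for some $z\in\cK(U_j)$. There is a map $e_j:X_j\to U_j$ such that
\[
|\gamma_j(z)(x)-z(e_j(x))|\le13\delta_j\quad\text{for all }x\in X_j\text{ and }z\in\cK(U_j).
\]
\end{claim}
\begin{proof}
Fix $x\in X_j$, and write $\chi(z)=\gamma_j(z)(x)$ and $\delta=\delta_j$. Call an open $U\subseteq U_j$ \emph{null} if $|\chi|\le1/2$ on $\cK(U)$. In that case $|\chi|\le2\delta$ on $\cK(U)$, because each $z\in\cK(U)$ equals $zz'$ for some $z'\in\cK(U)$. By a partition of unity, $|\chi|\le5\delta$ on $\cK(U\cup V)$ when $U$ and $V$ are null. By compactness of supports, the union $N$ of all null sets is null, so $N\ne U_j$. Of two disjoint open subsets of $U_j$ one is null, since $zz'=0$ implies $|\chi(z)\chi(z')|\le2\delta$. So $U_j\setminus N$ is a single point $y$, and we set $e_j(x)=y$.

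Let $w\in\cK(U_j)$ be nonnegative and equal to $1$ near $y$. For $z\in\cK(U_j)$ we have $z(1-w)\in\cK(N)$, so $|\chi(z)-\chi(zw)|\le3\delta$. Using a $z$ with $|\chi(z)|>1/2$, we get $|1-\chi(w)|\le8\delta$. For arbitrary $z$, choose $w$ with $\|zw-z(y)w\|\le\delta$. Then $|\chi(z)-z(y)|\le3\delta+2\delta+8\delta$.
\end{proof}

If $z\in\cK(U_j)$ and $|\gamma_j(z)(x)|>1/2$, then $x\in X_j$ and $e_j(x)$ is in the support of $z$. Taking $z$ with value $1$ at $e_j(x)$ and arbitrarily small support shows that $e_j$ is continuous. Taking such $z$ at $e_{j+1}(x)$ shows that $X_{j+1}\subseteq X_j$ and that $e_j$ extends $e_{j+1}$. Put $e=e_{j_0}$.

Let $x_i\to\infty$ in $X$. Apply Lemma~\ref{unit} to a thread with $w_i(x_i)=1$, obtaining $b_{j_i,n_i}(x_i)\to1$. Then $x_i\in X_{j_i}$ for large $i$, and $f_{j_i,n_i}(e(x_i))\to1$. Since the sequence was arbitrary, every $X_j$ is cocompact, and $e$ is a germ from $X$ to $P$. If $m\in\ball(C_b(P))$ and $\tilde m\in C_b(X)$ lifts $\Phi(\pi m)$, then
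\[
\|\tilde mb_{j_i,n_i}-\gamma_{j_i}(mf_{j_i,n_i})\|\to0
\]
by Lemma~\ref{threads}. Evaluating at $x_i$ and using Claim~\ref{points}, we get $\tilde m(x_i)-m(e(x_i))\to0$. So $\tilde m-m\circ e$ vanishes at infinity for every $m$, which says that $q^*\circ h=e^*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(2)]
By Lemma~\ref{germs}(2) the inverse of a trivial homeomorphism is trivial, so we may assume that $Y$ has a countable $\pi$-base. For each of its members take a nonzero continuous function $Y\to[0,1]$ supported in it. Together with a proper map $Y\to[0,\infty)$, these functions give a proper map $q$ from $Y$ onto a locally compact Polish space $P$ such that
\begin{equation}\label{irreducible}
\text{each nonempty open subset of $Y$ includes $q^{-1}(U)$ for some open $U\ne\emptyset$.}
\end{equation}
By part (1) there is a germ $e$ with $e^*=q^*\circ h$. We shall lift $e$ through $q$.

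\begin{claim}\label{skeletal}
There is an open cocompact subset $X'$ of the domain of $e$ such that $X'\cap e^{-1}(F)$ is nowhere dense for every closed nowhere dense $F\subseteq P$.
\end{claim}
\begin{proof}
Otherwise there are disjoint nonempty open sets $V_i$, eventually disjoint from each compact set, with $e[V_i]$ nowhere dense. The closures of the $e[V_i]$ form a locally finite family, so their union $F$ is closed and nowhere dense. Choose $w\in C_b(X)$ that vanishes outside $\bigcup V_i$ and has $\|\pi w\|=1$, and $w'\in C_b(Y)$ with $\Phi(\pi w')=\pi w$. By \eqref{irreducible}, $q^{-1}(F)$ is nowhere dense. So there are $y_i\to\infty$ with $|w'(y_i)|>1/2$ and $q(y_i)\notin F$. Take $m\in C_b(P)$ equal to $0$ on $F$ and to $1$ at every $q(y_i)$. Then $\pi(w'\cdot(m\circ q))\ne0$, but its image under $\Phi$ is represented by $w\cdot(m\circ e)=0$.
\end{proof}

For $u\in C_b(Y)$, let $P_u$ be the set of points of $P$ on whose fiber $u$ is constant. The set of points on whose fiber $u$ oscillates by at least $\eps$ is closed, as $q$ is proper, and nowhere dense by \eqref{irreducible}. By Claim~\ref{skeletal}, $e^{-1}(P_u)$ is therefore comeager in $X'$. Say that a continuous function $\tilde u$ on an open set $W\subseteq X'$ \emph{represents} $u$ if, for all $x\in W\cap e^{-1}(P_u)$, the number $\tilde u(x)$ is the value of $u$ on $q^{-1}(e(x))$. By the Baire category theorem there is at most one such function on $W$. In particular, local representatives can be glued together.

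Given countably many $u_i\in C_b(Y)$, apply part (1) to the proper map $(q,u_0,u_1,\dots)$ from $Y$ onto its image. By Lemma~\ref{germs}(1), on some open cocompact set the resulting germ has the form $(e,\tilde u_0,\tilde u_1,\dots)$. On that set each $\tilde u_i$ represents $u_i$, and $\tilde u_i$ induces $\Phi(\pi u_i)$ on $X^*$.

It follows that all $u\in C_b(Y)$ are represented on a single open cocompact set $X''\subseteq X'$. If not, there would be $x_i\to\infty$ and functions $u_i$ such that $u_i$ is represented on no neighborhood of $x_i$, and the previous paragraph rules this out.

The map $u\mapsto\tilde u$ is a unital $*$-homomorphism $C_b(Y)\to C_b(X'')$, since each required identity holds on a dense set. It is induced by a continuous map $s:X''\to\beta Y$, and $\beta q\circ s=e$. As $q$ is proper, $s$ takes values in $Y$ and is a germ. Finally, $\tilde u=u\circ s$ induces $\Phi(\pi u)$ for every $u$, so $s^*=h$.
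\end{proof}

\section{Spaces of weight $\aleph_1$}\label{sec:aleph1}

Let $K$ and $L$ be nonempty compact Hausdorff spaces. A \emph{partial isomorphism} is an isomorphism from a separable unital subalgebra of $C(L)$ onto one of $C(K)$. Every partial isomorphism is \emph{$0$-good}. It is \emph{$(k+1)$-good} if, for all countable $S\subseteq C(L)$ and $T\subseteq C(K)$, it has a $k$-good extension whose domain includes $S$ and whose range includes $T$. By induction, $(k+1)$-good maps are $k$-good. The relation $K\equiv L$ means that the identity map on the scalars is $k$-good for every $k$.

\begin{proof}[Proof of Theorem~\ref{main.zfc}(1)]
Fix injections $s_\alpha:\alpha\to\omega$ ($\alpha<\omega_1$) such that, for $\alpha<\beta$, the maps $s_\alpha$ and $s_\beta$ differ at only finitely many points of $\alpha$. This is the classical family behind an Aronszajn tree \cite[Chapter~II]{Ku}; compare the ZFC examples of nonvanishing derived limits in \cite{BLH}.

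Let $t_\alpha$ be the involution of $\omega\times2^\alpha$ which, on the $n$th copy of $2^\alpha$, flips the coordinate $s_\alpha^{-1}(n)$ if there is one. For $\alpha<\beta$, the projection $\omega\times2^\beta\to\omega\times2^\alpha$ intertwines $t_\beta$ and $t_\alpha$ on all but finitely many copies. Every bounded continuous function on $\omega\times2^{\omega_1}$ factors through some $\omega\times2^\alpha$. So the $t_\alpha$ together define an autohomeomorphism of $(\omega\times2^{\omega_1})^*$.

Suppose it is induced by a germ $e$. Let $x_n\subseteq\omega_1$ be the set whose characteristic function is the second coordinate of $e(n,0)$. By Lemma~\ref{germs}(1), for each $\alpha$ there is $N$ such that $x_n\cap\alpha=s_\alpha^{-1}\{n\}$ for all $n\ge N$. One $N$ works for uncountably many $\alpha$. Then $|x_n|\le1$ for $n\ge N$, and for these $\alpha$ the injection $s_\alpha$ maps $\alpha\setminus\bigcup_{n\ge N}x_n$ into the finite set $N$. This is impossible for large $\alpha$.
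\end{proof}

\begin{proof}[Proof of Theorem~\ref{main.zfc}(2)]
Write $C(L)$ and $C(K)$ as increasing unions of separable subalgebras $D_\alpha$ and $E_\alpha$, for $\alpha<\omega_1$. We construct sequences $(\theta^\alpha_n)_n$ of partial isomorphisms such that each of the following holds for all but finitely many $n$:
\begin{itemize}
\item $\theta^\alpha_n$ is $k$-good, for any fixed $k$;
\item $\theta^\alpha_n$ extends $\theta^\beta_n$, for any fixed $\beta<\alpha$;
\item the domain of $\theta^{\alpha+1}_n$ includes $D_\alpha$, and its range includes $E_\alpha$.
\end{itemize}
Begin with the identity on the scalars. At a successor step, let $k\le n$ be largest such that $\theta^\alpha_n$ is $k$-good. If $k>0$ take a suitable $(k-1)$-good extension, and otherwise make no change. At a limit $\alpha$, take $\alpha_k$ increasing to $\alpha$. Choose $n_0<n_1<\cdots$ such that for $n\ge n_k$ the map $\theta^{\alpha_k}_n$ is $k$-good and extends $\theta^{\alpha_l}_n$ for all $l<k$. Put $\theta^\alpha_n=\theta^{\alpha_k}_n$ for $n_k\le n<n_{k+1}$.

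Every bounded sequence $(u_n)$ in $C(L)$ lies in some $D_\alpha$. Send its class to the class of $(\theta^\beta_n(u_n))$, for any $\beta>\alpha$. This defines an isomorphism from $\ell_\infty(C(L))/c_0(C(L))$ onto $\ell_\infty(C(K))/c_0(C(K))$, and hence a homeomorphism of the remainders.

For the example we use Eklof's back-and-forth system for almost free groups \cite{Ek}. Call a subgroup $H$ of an abelian group $G$ \emph{admissible} if $H$ is countable and free, and all countable subgroups of $G/H$ are free. In ZFC there is a nonfree $G$ of size $\aleph_1$ which is strongly $\aleph_1$-free, meaning that every countable subset lies in an admissible subgroup \cite[Chapter~VII]{EM}. The free abelian group $G'$ of rank $\aleph_1$ is also strongly $\aleph_1$-free. In either group $\{0\}$ is admissible, and every admissible $H$ extends to an admissible subgroup $H\oplus\mathbb Z^{(\omega)}$ containing a prescribed countable set.

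Let $K$ and $L$ be the Pontryagin duals of $G$ and $G'$. They are continua of weight $\aleph_1$, with $C(K)=\mathrm C^*(G)$ and $C(L)=\mathrm C^*(G')$. By induction on $k$, every isomorphism between admissible subgroups induces a $k$-good partial isomorphism, so $K\equiv L$. But $K$ and $L$ are not homeomorphic, since their first integral \v Cech cohomology groups are $G$ and $G'$ \cite[Chapter~8]{HM}.
\end{proof}

For this pair, Lemma~\ref{germs}(2) shows that no homeomorphism between $(\omega\times K)^*$ and $(\omega\times L)^*$ is trivial.

\begin{proof}[Proof of Theorem~\ref{main.zfc}(3)]
Let $h:(\omega\times K)^*\to(\omega\times L)^*$ be a homeomorphism. Apply Theorem~\ref{main}(1) to $h$ and to $h^{-1}$, using the projections onto $\omega$. By connectedness, the two germs are constant on all but finitely many copies of $K$ and of $L$. They therefore give germs from $\omega$ to $\omega$, and these induce mutually inverse maps of $\omega^*$. By Lemma~\ref{germs}, after discarding finitely many copies and renumbering the rest, we may assume that $h$ commutes with the projections onto $\omega^*$.

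Let $\Phi$ be composition with $h$. Call a sequence $(\theta_n)$ of partial isomorphisms \emph{compatible} if $\Phi$ sends the class of $(u_n)$ to the class of $(\theta_n(u_n))$, for every bounded sequence with $u_n$ in the domain of $\theta_n$. Finitely many terms may be ignored. The identity maps on the scalars form a compatible sequence.

\begin{claim}\label{extend}
If $(\theta_n)$ is compatible, and $S\subseteq C(L)$ and $T\subseteq C(K)$ are countable, then there is a compatible $(\theta'_n)$ such that, for all but finitely many $n$, the map $\theta'_n$ extends $\theta_n$, its domain includes $S$, and its range includes $T$.
\end{claim}
\begin{proof}
Let $C(L_0)\subseteq C(L)$ be a separable unital subalgebra including $S$ and the domains of all $\theta_n$. Apply Theorem~\ref{main}(1) to $\omega\times L\to\omega\times L_0$. By Lemma~\ref{germs}(1), the resulting germ maps $\{n\}\times K$ into $\{n\}\times L_0$ for large $n$. This gives unital $*$-homomorphisms $\psi_n:C(L_0)\to C(K)$ which induce $\Phi$ on bounded sequences in $C(L_0)$. All but finitely many are injective, because $\Phi$ is. All but finitely many extend $\theta_n$, because distinct unital $*$-homomorphisms between commutative \cstar-algebras are at distance at least $1$. Now repeat the argument with $\Phi^{-1}$, the maps $\psi_n^{-1}$, and $T$.
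\end{proof}

We show by induction on $k$ that in every compatible sequence all but finitely many terms are $k$-good. Assume this for $k$, and suppose that infinitely many terms $\theta_n$ of a compatible sequence fail to be $(k+1)$-good, as witnessed by $S_n$ and $T_n$. Claim~\ref{extend}, applied to $\bigcup S_n$ and $\bigcup T_n$, gives a compatible sequence with infinitely many terms that are not $k$-good. This is a contradiction. Hence the identity on the scalars is $k$-good for all $k$, and $K\equiv L$.
\end{proof}

\end{document}
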